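# Optimal rates for kernel density estimation by randomized quasi-Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** A kernel density estimator (KDE) for $X=g(U)$, with $U$ uniform over $[0,1]^s$, has mean integrated square error (MISE) of order $n^{-4/5}$ when it is computed from $n$ independent points. We determine the best exponent of $1/n$ that randomized quasi-Monte Carlo (RQMC) points can give. For $g$ of class $C^3$, the optimal worst-case exponent is $4/\min(s,5)$. For a class of smooth, strictly monotone models, it is $4/3$ in every dimension. If such a model is smooth on the closed cube and the estimation interval avoids the values of $g$ at the vertices, it is $4$ in every dimension. Earlier bounds did not improve on independent sampling for $s\ge5$.

## 1. Introduction

Consider a simulation model with output $X=g(U)$, where $U$ is uniform over $[0,1]^s$. The task is to estimate the density $f$ of $X$ over a bounded interval $[a,b]$. Given a kernel $k$, a bandwidth $h$, and points $U_1,\dots,U_n$, the KDE is

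$$\hat f_n(x)=\frac1n\sum_{i=1}^n k_h(x-g(U_i)),\qquad k_h(y)=\frac1h\,k\Big(\frac yh\Big).$$

Its MISE is the sum of the integrated variance (IV) and the integrated square bias (ISB):

$$\mathrm{MISE}=\int_a^b\mathrm{Var}[\hat f_n(x)]\,dx+\int_a^b(\mathbb E\hat f_n(x)-f(x))^2\,dx .$$

With independent points, that is, Monte Carlo (MC), the best $h$ gives a MISE of order $n^{-4/5}$. By an *RQMC point set* we mean any $n$ random points that are individually uniform over the cube. Their dependence changes the IV but not the ISB.

Ben Abdellah, L'Ecuyer, Owen, and Puchhammer [2] asked how much can be gained in this way. For piecewise monotone $g$ with bounded mixed derivatives, they obtained $\mathrm{MISE}=O(n^{-4/(s+2)+\epsilon})$ from the Koksma–Hlawka inequality. For monotone $g$, they obtained $O(n^{-2(s+1)/(3s)})$ by stratification. They also showed that scrambled nets retain the MC rate. We know of no later improvement of these bounds and of no matching lower bound; see the survey [10]. Subsequent work gained speed by changing the estimator, through conditioning [11], preintegration [7], or a surrogate for $g$ [6].

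We keep the KDE and optimize over the points. The table gives the exponent of $1/n$ in the MISE, up to an arbitrarily small $\epsilon$.

| Setting | $s=1$ | $s=2$ | $s=3$ | $s=4$ | $s\ge5$ |
|---|---|---|---|---|---|
| Best bound in [2] | 4/3 | 1 | 8/9 | 5/6 | 4/5 |
| Scrambled nets, continuous mixed derivatives | 12/7 | 4/3 | 12/11 | 12/13 | 4/5 |
| $g\in C^3([0,1]^s)$ | **4** | **2** | **4/3** | **1** | **4/5** |
| Smooth monotone, possibly unbounded (Assumption 3) | **4/3** | **4/3** | **4/3** | **4/3** | **4/3** |
| Smooth monotone on the closed cube, no vertex value in $[a,b]$ | **4** | **4** | **4** | **4** | **4** |

The bold exponents are optimal. In the third row, the lower bound is a worst case over the translates of one smooth function. In the last two rows, it holds for a single model, even if the points are tailored to it. Thus, for $s\ge5$, smoothness alone does not allow any point set to beat the MC rate, whereas smoothness with strict monotonicity does.

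Section 2 states the standing assumptions, and Section 3 collects the integration rules. Sections 4 and 5 give upper and lower bounds for smooth $g$. Section 6 treats monotone models, and Section 7 lists what remains open.

Throughout, $h\le1$. The positive constants $c$ and $C$ may depend on $s$, $k$, $[a,b]$, $\epsilon$, and the model, but not on $n$, $h$, or $x$. The total mass of a measure $\nu$ is $|\nu|$.

## 2. Bias and variance of kernel density estimators

The following two assumptions are in force everywhere.

**Assumption 1.** The kernel $k$ is a symmetric probability density in the Schwartz class, with $k(0)>0$. The Gaussian kernel is an example.

**Assumption 2.** The density $f$ is twice continuously differentiable on a neighborhood of $[a,b]$.

Taylor's formula gives, for any RQMC point set and as $h\to0$,

$$\mathrm{ISB}=\frac{h^4}{4}\Big(\int y^2k(y)\,dy\Big)^2\int_a^b (f'')^2+o(h^4).\tag{2.1}$$

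So $\mathrm{ISB}\le Ch^4$. If $f''\not\equiv0$ on $[a,b]$, then also $\mathrm{ISB}\ge ch^4$ for all $h$ below some $h_0>0$.

Let $\kappa(\tau)=\int k(y)e^{\mathrm i\tau y}dy$. Extending the integral in the IV to $\mathbb R$ and applying Plancherel's identity gives

$$\mathrm{IV}\le\frac1{2\pi}\int|\kappa(h\tau)|^2\,\mathrm{Var}\Big[\frac1n\sum_{i=1}^n e^{\mathrm i\tau g(U_i)}\Big]d\tau .\tag{2.2}$$

We use this together with

$$\frac1{2\pi}\int|\kappa(h\tau)|^2\tau^{2j}\,d\tau=h^{-2j-1}\|k^{(j)}\|_2^2.\tag{2.3}$$

## 3. Error and variance bounds for equal-weight integration

### 3.1. Scrambled nets

For $\mathfrak v\subseteq\{1,\dots,s\}$, let $\psi_{\mathfrak v}$ be the derivative of $\psi$ taken once in each coordinate of $\mathfrak v$. Suppose all these derivatives are continuous on $[0,1]^s$. For a $(t,m,s)$-net in base 2 with a nested uniform scramble and $n=2^m\ge2$, Owen's bound ([13, Section 5]; see also [5, Chapter 13]) is

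$$\mathrm{Var}\Big[\frac1n\sum_i\psi(U_i)\Big]\le C_{s,t}\,n^{-3}(\log n)^{s-1}\max_{\mathfrak v}\|\psi_{\mathfrak v}\|_\infty^2.\tag{3.1}$$

### 3.2. Stratified rules of high degree

Stratification with unbiased rules that are exact for polynomials goes back to Haber [8]; see also [4]. We need such rules with equal weights. They come from projecting spherical designs, a device used for deterministic rules by Kuperberg [9].

**Lemma 3.1.** *For each $R\ge1$ there is an integer $N\le C_*R^2$, with $C_*$ absolute, such that the following holds in every dimension $d$. There are $N^d$ random points, each uniform over $[0,1]^d$, whose average integrates every polynomial of degree at most $R$ exactly.*

*Proof.* By [3], there are $N\le C_*R^2$ points on the unit sphere of $\mathbb R^3$ whose average equals the spherical mean for all polynomials of degree at most $R$. A uniformly random rotation preserves this property and makes each point uniform on the sphere. By Archimedes' theorem, the third coordinate of each point is then uniform over $[-1,1]$. Rescale these coordinates to $[0,1]$ and take the Cartesian product of $d$ independent copies. ∎

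The *stratified rule of degree $R$ and mesh $1/q$* tiles a box with cubes of side $1/q$ and puts an independent scaled copy of this rule in each cube. Every node has weight $(qN)^{-d}$. On $[0,1]^d$, the nodes listed in random order form an RQMC point set. By Taylor's formula, the integration error for a function $H$ on one cube $Q$ is at most

$$C_{d,R}\,q^{-d-R}\max_{|\alpha|=R}\sup_Q|\partial^\alpha H|.\tag{3.2}$$

For $d=0$, the rule is one node of weight one.

### 3.3. Systematic sampling along curves

Let $P$ be a probability law, and let $\nu$ be a random probability measure with $\mathbb E\nu=P$. Suppose $\nu$ is the sum of finitely many measures $\nu_m$ and a multiple of a fixed probability measure $\nu_*$. Each $\nu_m$ is the image of a measure $\omega_m(t)\,dt$, with $\omega_m>0$, under a curve $t\mapsto\Gamma_m(t)$.

Cut $[0,1)$ into consecutive intervals $I_m$ of lengths $|\nu_m|$, followed by a remainder interval. If $\theta_m$ is the left end of $I_m$, define $\Psi$ on $I_m$ by

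$$\Psi(\theta)=\Gamma_m(t),\qquad\text{where }\int^t\omega_m=\theta-\theta_m .$$

On the remainder interval, let $\Psi$ be a rescaling of a fixed measurable map that sends the uniform law to $\nu_*$. Then $\Psi$ sends Lebesgue measure to $\nu$.

The *systematic sample* from $\nu$ consists of the points $\Psi((i-1+\Delta)/n)$, $1\le i\le n$, in random order, where $\Delta$ is uniform over $[0,1)$ and independent of $\nu$. Each of these points has law $\nu$ given $\nu$, and hence has law $P$.

## 4. Bounding the convergence rate of the IV for a smooth model

We begin with standard point sets. The next bound needs no monotonicity, and its proof uses only that $k,\dots,k^{(s)}$ are square integrable.

**Proposition 4.1.** *Suppose that all $g_{\mathfrak v}$ are continuous on $[0,1]^s$. For scrambled $(t,m,s)$-nets in base 2 with bounded $t$,*

$$\mathrm{IV}\le Cn^{-3}(\log n)^{s-1}h^{-2s-1}.$$

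*With $h=n^{-3/(2s+5)}$, we have $\mathrm{MISE}=O(n^{-12/(2s+5)}(\log n)^{s-1})$.*

*Proof.* By the chain rule, the mixed derivatives of $e^{\mathrm i\tau g}$ are bounded by $C(1+|\tau|)^s$. Apply (3.1) to the real and imaginary parts, then use (2.2), (2.3), and (2.1). ∎

The rules of Section 3.2 do better. Their variance is negligible as soon as $h$ is slightly larger than the mesh.

**Proposition 4.2.** *Let $g\in C^r([0,1]^s)$ with $r\in\{1,2,3\}$. Use the stratified rule of degree $2R$ and mesh $1/q$, so that $n=(qN)^s$. There is a constant $L$, depending only on $s$ and $\|g\|_{C^r}$, such that*

$$\mathrm{IV}\le \frac{8}{q^sh}\left[\frac{L^2\|k'\|_2^2}{q^{2r}h^2}+\frac{\|k^{(R)}\|_2^2}{(R!)^2}\Big(\frac{L}{qh}\Big)^{2R}\right].\tag{4.1}$$

**Corollary 4.3.** *Let $s\le4$ and $g\in C^3([0,1]^s)$; for $s=3,4$, class $C^2$ suffices. For every $\epsilon>0$, a stratified rule of fixed degree gives*

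$$\mathrm{MISE}=O(n^{-4/s+\epsilon}).$$

*With the Gaussian kernel and a degree of order $\log n$, it gives $\mathrm{MISE}=O(n^{-4/s}(\log n)^8)$.*

*Proof of Proposition 4.2.* On a cube with center $u_0$, write $g=g(u_0)+T+E$, where $g(u_0)+T$ is the Taylor polynomial of degree $r-1$. Then $|T|\le L/q$ and $|E|\le Lq^{-r}$. The polynomial

$$e^{\mathrm i\tau g(u_0)}\sum_{j<R}\frac{(\mathrm i\tau T)^j}{j!}$$

has degree at most $2R$. On the cube, it differs from $e^{\mathrm i\tau g}$ by at most

$$\delta(\tau)=L|\tau|q^{-r}+\frac{(L|\tau|/q)^R}{R!}.$$

So the average of $e^{\mathrm i\tau g}$ over the nodes in the cube is within $2\delta(\tau)$ of its mean over the cube. The $q^s$ errors are independent and centered, so the variance in (2.2) is at most $4q^{-s}\delta(\tau)^2$. Now apply (2.3). ∎

*Proof of Corollary 4.3.* We have $s+2r\ge7$. For $h\ge1/q$, the first term of (4.1) is therefore $O(q^{-4})$, and $q^sh\ge1$.

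Take $h=q^{-1+\epsilon/4}$ and $R\ge8/\epsilon$. The second term is then $O(q^{-4})$, the ISB is $O(q^{-4+\epsilon})$, and $q=n^{1/s}/N$ with $N$ fixed. This proves the first claim.

For the Gaussian kernel, $\|k^{(R)}\|_2^2=\Gamma(R+\frac12)/(2\pi)\le R!$. Take $h=1/q$ and $R=\lceil\log q\rceil$. The second term is at most $8L^{2R}/R!=O(q^{-4})$, so $\mathrm{MISE}=O(q^{-4})$. Finally, $1/q=Nn^{-1/s}\le C(\log n)^2n^{-1/s}$. ∎

## 5. A lower bound for all point sets

The exponent $4/s$ for $s\le4$ and the MC exponent for $s\ge5$ cannot be improved, even with biased points or unequal weights. The proof adapts the Fourier method for irregularities of distribution, due to Beck [1] and Montgomery [12].

**Proposition 5.1.** *For every $s\ge1$ there are a function $g_0\in C^\infty(\mathbb R^s)$, 1-periodic in each variable, and constants $c,h_0>0$ with the following properties. The models $g_z(u)=g_0(u-z)$ have a common density $f$ satisfying Assumption 2. For all $h\le h_0$, all points $u_1,\dots,u_n$, and all weights $w_i\ge0$ with sum one,*

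$$\int_{[0,1]^s}\int_a^b\Big(\sum_{i=1}^n w_ik_h(x-g_z(u_i))-f(x)\Big)^2dx\,dz\ \ge\ c\,n^{-4/\min(s,5)}.\tag{5.1}$$

Taking expectations shows that, for every random point set and every $h\le h_0$, some $g_z$ has MISE at least $cn^{-4/\min(s,5)}$. The $g_z$ have uniformly bounded derivatives of each order. They also have at most three monotone pieces in each coordinate, so they satisfy the hypotheses of the Koksma–Hlawka bound in [2].

An affine change of $g_0$ only rescales $h$ and the error. We may therefore assume that $[a,b]$ lies in the interior of a compact interval $I\subset(1,e^{1/9})$. Let $\zeta$ be smooth, even, and 1-periodic, with $\zeta(t)=t^2$ on $[0,1/3]$ and $\zeta'>0$ on $(0,1/2)$. Put

$$g_0(u)=\exp\big(\zeta(u_1)+\dots+\zeta(u_s)\big).$$

Since $\nabla g_0\ne0$ almost everywhere, $f$ exists, and by periodicity it does not depend on $z$. Within $[-\frac12,\frac12]^s$, the set $\{g_0<e^{1/9}\}$ is the ball $|u|<1/3$, on which $g_0(u)=e^{|u|^2}$. Hence, on $I$, the density is a positive multiple of $(\log y)^{s/2-1}/y$. It is smooth and positive there, and $f''\not\equiv0$ on $[a,b]$.

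For $\ell\in\mathbb Z^s$, let

$$c_x(\ell)=\int_{[0,1]^s}k_h(x-g_0(u))\,e^{-2\pi\mathrm i\ell\cdot u}\,du .$$

**Lemma 5.2.** *There are $\ell_0\ge1$ and $c_0,c>0$ such that $\int_a^b|c_x(\ell)|^2dx\ge c|\ell|^{1-s}$ whenever $\ell_0\le|\ell|\le c_0/h$.*

*Proof.* Let $\mathcal J(t)$ be the mean of $\cos(t\omega_1)$ over the unit sphere of $\mathbb R^s$, so that $\mathcal J(t)=\Gamma(s/2)(2/t)^{s/2-1}J_{s/2-1}(t)$. The standard Bessel asymptotics give, for $t\to\infty$ and some $A_s>0$,

$$\mathcal J(t)=A_st^{(1-s)/2}\Big[\cos\Big(t-\frac{(s-1)\pi}4\Big)+O(1/t)\Big],\qquad \mathcal J'(t)=O(t^{(1-s)/2}).$$

Put $\phi(y)=f(y)\,\mathcal J(2\pi|\ell|\sqrt{\log y})$ for $y\in I$. For large $|\ell|$, we have

$$\sup_I|\phi'|\le C|\ell|^{(3-s)/2},\qquad \int_a^b\phi^2\ge c|\ell|^{1-s}.$$

The second inequality follows from the Riemann–Lebesgue lemma in the variable $\sqrt{\log y}$.

Let $x\in[a,b]$. Where $g_0\notin I$, we have $k_h(x-g_0)=O(h^s)$ by the rapid decay of $k$. Where $g_0\in I$, we use polar coordinates. This gives

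$$c_x(\ell)=\int_Ik_h(x-y)\phi(y)\,dy+O(h^s)=\phi(x)+O\big(h|\ell|^{(3-s)/2}+h^s\big).$$

If $h|\ell|\le c_0\le1$, the last error is at most $Cc_0|\ell|^{(1-s)/2}$. For small $c_0$, the triangle inequality in $L^2[a,b]$ proves the claim. ∎

*Proof of Proposition 5.1.* Let $S(\ell)=\sum_iw_ie^{2\pi\mathrm i\ell\cdot u_i}$. By Parseval's identity in $z$, the left side of (5.1) equals

$$\int_a^b\big((k_h*f)(x)-f(x)\big)^2dx+\sum_{\ell\ne0}|S(\ell)|^2\int_a^b|c_x(\ell)|^2dx.\tag{5.2}$$

The first term is at least $ch^4$ by (2.1).

For the second term, let $Q=\lfloor c_0/(\sqrt s\,h)\rfloor$, and let $F_Q\ge0$ be the product Fejér kernel, with Fourier coefficients $\prod_j(1-|\ell_j|/Q)_+$. Since $F_Q(0)=Q^s$,

$$\sum_{\|\ell\|_\infty<Q}|S(\ell)|^2\ge\sum_{i,i'}w_iw_{i'}F_Q(u_i-u_{i'})\ge Q^s\sum_iw_i^2\ge\frac{Q^s}n.$$

Because $|S|\le1$, the frequencies with $|\ell|<\ell_0$ contribute at most a constant $C_1$ to the sum on the left. There is $c_1>0$ such that $h\le c_1n^{-1/s}$ implies $Q^s/n\ge2C_1$. In that case, Lemma 5.2 bounds the second term of (5.2) below by

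$$cQ^{1-s}\,\frac{Q^s}{2n}\ge \frac{c'}{nh}.$$

So if $h\le c_1n^{-1/s}$, then (5.2) is at least $c(h^4+1/(nh))\ge c'n^{-4/5}$. Otherwise, its first term is at least $cn^{-4/s}$. ∎

## 6. Sampling along curves for monotone models

The functions $g_z$ have level sets facing in every direction. For a monotone model, there is a known direction that crosses all level sets, and the points need to be dense only in that direction. We will put almost all of them on about $n^\epsilon$ curves.

Integration along a monotone direction is known to smooth the integrand; this underlies conditioning and preintegration [7, 11]. Here the sample itself performs that integration, so no conditional density, derivative, or root has to be computed. The diagonal direction also appears in the stratification argument of [2].

**Assumption 3.** We have $X=G(Y)$, where each $Y_j$ is generated from $U_j$ by inversion and has a positive density in the Schwartz class. The function $G$ is in $C^\infty(\mathbb R^s)$, its derivative $DG=\partial_1G+\dots+\partial_sG$ is positive, and $|\partial^\alpha G|\le C_\alpha\,DG$ for all $|\alpha|\ge1$.

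This covers sums of normals with positive coefficients. It covers sums of lognormals $\sum_jw_j\exp(\mu_j+(AY)_j)$ when the $w_j$ and the row sums of $A$ are positive.

It also covers every $g\in C^\infty([0,1]^s)$ with all $\partial_jg>0$ on the closed cube. To see this, let $\sigma(y)=1/(1+e^{-y})$, take logistic $Y_j$, and put $G(y)=g(\sigma(y_1),\dots,\sigma(y_s))$. Since $|\sigma^{(m)}|\le C_m\sigma'$ for $m\ge1$, we have $|\partial^\alpha G|\le C\sum_j\sigma'(y_j)\le C'DG$. A decreasing coordinate is handled by reflection.

**Proposition 6.1.** *Under Assumption 3, for every $\epsilon>0$ and all large $n$, there is an RQMC point set, not depending on $G$, such that with probability one*

$$\sup_x|\hat f_n(x)-\mathbb E\hat f_n(x)|\le Cn^{-1+\epsilon}h^{-1}.$$

*With $h=n^{-1/3}$, we have $\mathrm{MISE}=O(n^{-4/3+2\epsilon})$.*

**Proposition 6.2.** *Let $g\in C^\infty([0,1]^s)$ have all $\partial_jg>0$ on the closed cube, and suppose $g(u)\notin[a,b]$ for every vertex $u$. For every $\epsilon>0$ and all large $n$, there are an RQMC point set and a bandwidth for which $\mathrm{MISE}=O(n^{-4+\epsilon})$.*

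Here the point set depends on $g$ only through the size of a neighborhood of the vertices on which $g$ stays away from $[a,b]$.

Parts (i) and (ii) of the next result show that both exponents are optimal. Part (iii) shows that the vertex condition cannot be dropped.

**Proposition 6.3.** *In each case below there is $h_0>0$ such that the bound holds for all large $n$, all $h\le h_0$, and all RQMC point sets.*

*(i) If $f''\not\equiv0$ on $[a,b]$, then $\mathrm{MISE}\ge cn^{-4}$.*

*(ii) If $X=\exp(Y_1+\dots+Y_s)$ with independent standard normal $Y_j$, and $[a,b]=[0,1]$, then $\mathrm{MISE}\ge n^{-4/3-o(1)}$.*

*(iii) If $X=U_1+\dots+U_s$ is the sum of the $s\ge4$ uniform inputs, and $[a,b]=[0,1]$, then $\mathrm{MISE}\ge cn^{-4(2s-1)/(6s-5)}$.*

The proofs rest on three lemmas. Put $d=s-1$. The first lemma says that derivatives across the curves cost no additional power of $1/h$.

**Lemma 6.4.** *Let $(t,v)$ range over $\mathbb R\times\mathbb R^d$ or over $[0,1]\times[0,1]^d$. Let $\gamma$ be smooth with $\partial_t\gamma>0$, and suppose that the ratios $\beta_j=\partial_{v_j}\gamma/\partial_t\gamma$ and all their derivatives are bounded. Let $\phi$ be smooth and bounded. In the first case, let $J$ be a Schwartz function. In the second, let $J$ be smooth and suppose $\phi(\gamma)=0$ at $t=0$ and $t=1$. Then $H(v)=\int\phi(\gamma(t,v))J(t,v)\,dt$ satisfies, for all $\alpha$ and $A$,*

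$$|\partial^\alpha H(v)|\le C_{\alpha,A}\,\|\phi\|_\infty(1+|v|)^{-A},$$

*with constants independent of $\phi$.*

*Proof.* Put $T_jJ=\partial_{v_j}J-\partial_t(\beta_jJ)$. Then

$$\partial_{v_j}[\phi(\gamma)J]=\phi(\gamma)\,T_jJ+\partial_t[\phi(\gamma)\beta_jJ].$$

Integrate over an interval in $v_j$ and over $t$. The last term gives zero, so $\partial_{v_j}H=\int\phi(\gamma)\,T_jJ\,dt$. The operator $T_j$ preserves the class of $J$ and does not involve $\phi$. Iterating proves the claim. ∎

The second lemma fills the cube with increasing curves that start and end near vertices. Write $y_j=\log(u_j/(1-u_j))$. For $K>0$, let $\mathcal C$ be the set of $u\in[0,1]^s$ with $|y_j|\ge K$ for all $j$. This is a neighborhood of the vertices that shrinks as $K$ grows.

**Lemma 6.5.** *There are finitely many smooth maps $\Phi:[0,1]\times[0,1]^d\to[0,1]^s$ such that:*

*(a) up to null sets, they are injective and their images partition the complement of $\mathcal C$;*

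*(b) $J=|\det\Phi'|$ is positive on the closed domain;*

*(c) $\partial_t\Phi$ is nonzero and has nonnegative coordinates;*

*(d) $\Phi(0,v)$ and $\Phi(1,v)$ belong to $\mathcal C$.*

*Proof.* Discard the null set on which some $|y_j|$ equals $K$ or $\infty$, or some $|y_i-y_j|$ with $i\ne j$ equals $0$ or $2K$. Sort the $y_j$ in decreasing order, and cut the list into blocks at every gap larger than $2K$.

A block contains a value in $(-K,K)$ exactly when its largest value exceeds $-K$ and its smallest is below $K$. There is one such block if $u\notin\mathcal C$, and none otherwise. Let $j_1,\dots,j_m$ be its indices in order, and let $A$ and $B$ be the sets of indices before and after it. The complement of $\mathcal C$ is thus partitioned into the regions

$$y_{j_1}\ge-K,\qquad y_{j_m}\le K,\qquad 0\le y_{j_{l-1}}-y_{j_l}\le2K\quad(2\le l\le m),$$

$$y_i\ge y_{j_1}+2K\quad(i\in A),\qquad y_i\le y_{j_m}-2K\quad(i\in B).$$

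Index the coordinates of $v$ by the $j\ne j_1$. Such a region is parametrized bijectively by

$$y_{j_1}=-K+2Kt(1+v_{j_2}+\dots+v_{j_m}),\qquad y_{j_l}=y_{j_{l-1}}-2Kv_{j_l},$$

$$e^{-y_i}=v_i\,e^{-y_{j_1}-2K}\quad(i\in A),\qquad e^{y_i}=v_i\,e^{y_{j_m}-2K}\quad(i\in B).$$

Let $\Phi(t,v)$ be the corresponding point $u$. This proves (a).

Since $u_i=1/(1+e^{-y_i})=e^{y_i}/(1+e^{y_i})$, the map $\Phi$ is smooth, including where $v_i=0$. The map from $(t,v_{j_2},\dots,v_{j_m})$ to $y_{j_1}$ and the gaps in the block has a triangular Jacobian with positive diagonal. Each remaining $u_i$ depends only on these variables and on $v_i$, with $\partial u_i/\partial v_i\ne0$. This proves (b).

Next, $\partial_tu_j=2K(1+v_{j_2}+\dots+v_{j_m})\,u_j(1-u_j)$ for all $j$, and this is positive for $j=j_1$. This proves (c). Finally, $y_{j_1}=-K$ at $t=0$ and $y_{j_m}=K$ at $t=1$, which gives (d). ∎

The third lemma says that an equal-weight KDE is inaccurate wherever a window of width $h$ is unlikely to contain an observation. Let $c_k=\int_0^{1/2}k^2>0$.

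**Lemma 6.6.** *Let $I\subseteq[a,b]$ be an interval of length at least $h$, and suppose $f\le\lambda\le c_k/(4nh)$ on $I$. Then every RQMC point set has $\mathrm{MISE}\ge\lambda\,\mathbb P[X\in I]$.*

*Proof.* If $g(U_i)\in I$, then $\int_Ik_h(x-g(U_i))^2dx\ge c_k/h$. The cross terms in $\hat f_n^2$ are nonnegative, so

$$\mathbb E\int_I\hat f_n^2\ge\frac{c_k}{nh}\,\mathbb P[X\in I]\ge4\lambda\,\mathbb P[X\in I].$$

Now use $(\hat f_n-f)^2\ge\frac12\hat f_n^2-f^2$ and $\int_If^2\le\lambda\,\mathbb P[X\in I]$. ∎

*Proof of Proposition 6.1.* Let $P$ be the law of $Y$ and $p$ its density. We construct points with law $P$; applying the marginal distribution functions turns them into RQMC points.

Use the coordinates $y=(t,t+v_1,\dots,t+v_d)$, which have unit Jacobian, and put $\gamma(t,v)=G(y)$ and $J(t,v)=p(y)$. Then $\partial_t\gamma=DG$. Every derivative of $\beta_j=\partial_{j+1}G/DG$ is a polynomial in the bounded ratios $\partial^\alpha G/DG$. So Lemma 6.4 applies.

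*Choice of the lines.* Let $q=\lceil n^{\epsilon/(2s)}\rceil$, and fix $R\ge2s/\epsilon$, so that $q^{-R}\le1/n$. Let $V_1,\dots,V_M$ be the nodes of the stratified rule of degree $R$ and mesh $1/q$ on $[-q,q]^d$. Then $M=(2q^2N)^d\le Cn^\epsilon$.

Let $\nu_0$ give the line $v=V_m$ the measure $(qN)^{-d}J(t,V_m)\,dt$, for each $m$. Its expectation is the restriction of $P$ to $\{v\in[-q,q]^d\}$. Apply Lemma 6.4 with $A$ large, sum (3.2) over the cubes, and add the integral of $|H|$ outside the box. For smooth bounded $\phi$, this gives

$$\Big|\int\phi(G)\,d\nu_0-\mathbb E\phi(X)\Big|\le C\|\phi\|_\infty/n.\tag{6.1}$$

For $\phi=1$, we obtain $\big||\nu_0|-1\big|\le C_0/n$, where $C_0>0$ does not depend on $G$.

*Normalization.* Put $\rho=1-C_0/n$. Let $\nu_*$ be the probability measure proportional to $P-\rho\,\mathbb E\nu_0$, and set

$$\nu=\rho\nu_0+(1-\rho|\nu_0|)\,\nu_*.$$

The coefficient of $\nu_*$ lies in $[0,2C_0/n]$. Thus $\nu$ is a probability measure with $\mathbb E\nu=P$, and (6.1) also holds for $\nu$. Take the systematic sample from $\nu$.

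*Error along the lines.* Let $\phi=k_h(x-\cdot)$ and $\psi=\phi\circ G\circ\Psi$. The function $G\circ\Psi$ is increasing on each $I_m$. Hence $\psi\mathbf 1_{I_m}$ has total variation at most $(\|k'\|_1+2\|k\|_\infty)/h$, and the equally spaced points $(i-1+\Delta)/n$ integrate it with error at most $C/(nh)$.

The remainder interval has length $O(1/n)$ and contains $O(1)$ points, so its error is also at most $C/(nh)$. Adding these errors and (6.1) gives

$$|\hat f_n(x)-\mathbb E\hat f_n(x)|\le \frac{C(M+1)}{nh}.$$

The MISE bound follows from (2.1). ∎

*Proof of Proposition 6.2.* We may assume $\epsilon<1/s$. Choose $K$ and a compact interval $I$, containing $[a,b]$ in its interior, such that $g(\mathcal C)\cap I=\emptyset$. Let $\chi$ be smooth, supported in the interior of $I$, and equal to 1 near $[a,b]$.

For $x\in[a,b]$, put $\phi(y)=\chi(y)k_h(x-y)$. By the rapid decay of $k$, replacing $k_h(x-\cdot)$ by $\phi$ changes $\hat f_n(x)$ and its expectation by $O(h^2)$.

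*Choice of the curves.* Take

$$q=\lceil n^\epsilon\rceil,\qquad h=n^{-1+s\epsilon},\qquad R\ge3/\epsilon .$$

Let $V_1,\dots,V_M$ be the nodes of the stratified rule of degree $R$ and mesh $1/q$ on $[0,1]^d$, so that $M=(qN)^d$. For each map $\Phi$ of Lemma 6.5 and each $m$, give the curve $t\mapsto\Phi(t,V_m)$ the measure $M^{-1}J(t,V_m)\,dt$. Let $\nu_0$ be the sum of these measures.

By (a), $\mathbb E\nu_0$ is Lebesgue measure on the complement of $\mathcal C$. By (3.2), $|\nu_0|=1-\mathrm{vol}(\mathcal C)+O(q^{-R})$, which is less than 1 for large $n$. Let $\nu_*$ be uniform over $\mathcal C$, and put $\nu=\nu_0+(1-|\nu_0|)\nu_*$. Then $\mathbb E\nu$ is the uniform law on the cube. Take the systematic sample from $\nu$.

By (c) and (d), Lemma 6.4 applies to each $\gamma=g\circ\Phi$. Since $\phi(g)=0$ on $\mathcal C$, (3.2) gives

$$\Big|\int\phi(g)\,d\nu-\mathbb E\phi(X)\Big|\le Ch^{-1}q^{-R}\le Ch^{-1}n^{-3}.\tag{6.2}$$

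*Error along the curves.* The function $\psi=\phi\circ g\circ\Psi$ vanishes on the remainder interval. By (d), it also vanishes near both ends of the interval assigned to each curve. It therefore extends to a smooth 1-periodic function.

On the interval of a curve, $M(\theta-\theta_m)=\int_0^tJ$. By (b), $t$ is a smooth function of $M(\theta-\theta_m)$, with derivatives bounded uniformly over the curves. It follows that $\|\psi^{(R)}\|_\infty\le Ch^{-1}(M/h)^R$.

The error of the shifted $n$-point rectangle rule is at most the sum of the moduli of the Fourier coefficients of $\psi$ at the nonzero multiples of $n$. Since $R\ge2$ and $M\le Cn^{(s-1)\epsilon}$, this sum is at most

$$Cn^{-R}\|\psi^{(R)}\|_\infty\le Ch^{-1}\Big(\frac M{nh}\Big)^R\le Ch^{-1}n^{-3}.\tag{6.3}$$

Both (6.2) and (6.3) are $O(h^2)$, because $h\ge1/n$. Hence $\mathrm{IV}=O(h^4)$ and $\mathrm{MISE}=O(n^{-4+4s\epsilon})$. As $\epsilon$ is arbitrary, this proves the proposition. ∎

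*Proof of Proposition 6.3.* In all three cases, Assumption 2 holds and $f''\not\equiv0$. So $\mathrm{ISB}\ge ch^4$ for $h\le h_0$, and we may take $h_0\le b-a$.

(i) Let $\lambda=\max_{[a,b]}f>0$. If $nh\le c_k/(4\lambda)$, Lemma 6.6 with $I=[a,b]$ bounds the MISE below by a constant. Otherwise, $\mathrm{ISB}\ge cn^{-4}$.

(ii) If $h\ge n^{-1/3}$, the ISB suffices. Otherwise, let $\lambda=c_kn^{-2/3}/4$, and let $\xi$ be the point to the left of the mode where $f(\xi)=\lambda$. Since $f(y)$ is proportional to $y^{-1}\exp(-(\log y)^2/(2s))$, we have $\log(1/\xi)=O(\sqrt{\log n})$. Hence $\xi=n^{-o(1)}\ge h$ and $f(\xi/2)=\lambda n^{-o(1)}$. Lemma 6.6 with $I=[0,\xi]$ gives

$$\mathrm{MISE}\ge\lambda\,(\xi/2)\,f(\xi/2)=n^{-4/3-o(1)}.$$

(iii) Here $f(y)=y^{s-1}/(s-1)!$ on $[0,1]$. If $h\ge n^{-(2s-1)/(6s-5)}$, the ISB suffices. Otherwise, take $\xi=c_2n^{-4/(6s-5)}$ with $c_2$ small. For large $n$, we have $\xi\ge h$ and $f(\xi)\le c_k/(4nh)$. Lemma 6.6 with $I=[0,\xi]$ and $\lambda=f(\xi)$ gives $\mathrm{MISE}\ge c\,\xi^{2s-1}$. ∎

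## 7. Conclusion

For smooth models in general, the optimal MISE exponent of a KDE with RQMC is $4/\min(s,5)$. Smooth strict monotonicity removes the dependence on $s$. The optimal exponent is then $4/3$, and it is $4$ on the closed cube away from the vertex values.

These results are asymptotic. The constants grow quickly with $s$ and $1/\epsilon$, and we make no claim about moderate sample sizes. The lower bounds concern the KDE with a single bandwidth, not estimators that use $g$ in other ways.

Several finer questions remain open:

- We have not determined the factors of order $n^{o(1)}$ in the optimal rates, or whether the exponent for scrambled nets is sharp for $s\le4$.
- For monotone $g$ without any smoothness, we do not improve the stratification bound of [2]. Proposition 6.3(ii) shows that its exponent is optimal when $s=1$.
- For $g$ smooth and strictly monotone on the closed cube, with $s\ge4$ and an arbitrary interval, we only locate the optimal exponent between $4/3$ and $4(2s-1)/(6s-5)$.

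## References

[1] J. Beck, Irregularities of distribution. I, *Acta Math.* 159 (1987), 1–49.

[2] A. Ben Abdellah, P. L'Ecuyer, A. B. Owen, and F. Puchhammer, Density estimation by randomized quasi-Monte Carlo, *SIAM/ASA J. Uncertain. Quantif.* 9 (2021); arXiv:1807.06133.

[3] A. Bondarenko, D. Radchenko, and M. Viazovska, Optimal asymptotic bounds for spherical designs, *Ann. of Math.* 178 (2013), 443–452.

[4] N. Chopin and M. Gerber, Higher-order Monte Carlo through cubic stratification, *SIAM J. Numer. Anal.* 62 (2024); arXiv:2210.01554.

[5] J. Dick and F. Pillichshammer, *Digital Nets and Sequences*, Cambridge University Press, 2010.

[6] A. Ditkowski, G. Fibich, and A. Sagiv, Density estimation in uncertainty propagation problems using a surrogate model, *SIAM/ASA J. Uncertain. Quantif.* 8 (2020), 261–300.

[7] A. D. Gilbert, F. Y. Kuo, and I. H. Sloan, Analysis of preintegration followed by quasi-Monte Carlo integration for distribution functions and densities, *SIAM J. Numer. Anal.* 61 (2023); arXiv:2112.10308.

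[8] S. Haber, Stochastic quadrature formulas, *Math. Comp.* 23 (1969), 751–764.

[9] G. Kuperberg, Numerical cubature from Archimedes' hat-box theorem, *SIAM J. Numer. Anal.* 44 (2006), 908–935.

[10] P. L'Ecuyer and F. Puchhammer, Density estimation by Monte Carlo and quasi-Monte Carlo, arXiv:2103.15976 (2021).

[11] P. L'Ecuyer, F. Puchhammer, and A. Ben Abdellah, Monte Carlo and quasi-Monte Carlo density estimation via conditioning, *INFORMS J. Comput.* 34 (2022), 1729–1748.

[12] H. L. Montgomery, *Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis*, American Mathematical Society, 1994.

[13] A. B. Owen, Local antithetic sampling with scrambled nets, *Ann. Statist.* 36 (2008); arXiv:0811.0528.
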